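\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm*}{Main Theorem}
\newtheorem*{mcor*}{Main Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\defeq}{\coloneqq}
\newcommand{\cL}{\mathcal L}

\title{Limit trees for free group automorphisms:\\ a short proof of universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mutanguha proved that a free group automorphism, together with a set of orbits of its dominating attracting laminations, determines a factored $\mathbb R$-tree that is unique up to dilation.
We give a short proof of this theorem.
To get the factor for a lamination, we measure how much of a path lies deep inside leaf segments, iterate, and rescale.
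One growth estimate shows both that this limit exists and that there are no other candidates.

The same argument recovers his classification of the very small trees on which an automorphism acts by an expanding homothety.
\end{abstract}

\section*{Introduction}

An exponentially growing automorphism of a free group acts by an expanding homothety on some $\mathbb R$-tree.
The usual construction of such a tree gives a canonical result for fully irreducible automorphisms, but in general it depends on the choice of a train track.
Mutanguha~\cite{Mut24b} removed this dependence by indexing the trees with attracting laminations and allowing several expansion factors at once.
In this paper, we derive his theorem from one formula and one estimate.

\subsection*{The dominating trees of an automorphism}

An attracting lamination is \emph{dominating} if its stretch factor exceeds that of every other attracting lamination containing it.
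A tree is \emph{factored} if its metric is given as a sum of invariant pseudometrics, and a \emph{dilation} is a bijection that rescales each summand.
Section~\ref{SecPrelims} has the full definitions.

\begin{mthm*}[Mutanguha; Theorems~\ref{thm-exist} and~\ref{thm-unique} below] {~}

Let $\phi$ be an automorphism of a finitely generated free group~$F$, and let $\mathcal A_1,\dots,\mathcal A_k$ $(k\ge 0)$ be distinct $[\phi]$-orbits of dominating attracting laminations.
There is a factored $F$-tree $(Y,\Sigma_{j=1}^k\delta_j)$ such that:
\begin{enumerate}
\item\label{cond-min} the action is minimal and has trivial arc stabilizers;
\item\label{cond-dil} there is exactly one $\phi$-equivariant expanding dilation of $(Y,\Sigma_{j=1}^k\delta_j)$; and
\item\label{cond-lox} for each~$j$, a nontrivial $x\in F$ is $\delta_j$-loxodromic if and only if the axes of $\phi^n(x)$, $n\ge0$, weakly limit to~$\mathcal A_j$.
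\end{enumerate}
Between any two factored $F$-trees with these properties there is exactly one equivariant dilation.
\end{mthm*}

\noindent Such a tree is a \emph{dominating tree} for $\mathcal A_1,\dots,\mathcal A_k$.
The proof of uniqueness also yields the main application in~\cite{Mut24b}.

\begin{mcor*}[Mutanguha; Theorem~\ref{thm-expanding} below] {~}

Suppose $F$ is nonabelian.
The minimal very small $F$-trees that have a $\phi$-equivariant expanding homothety are, up to equivariant isometry, the dominating trees for sets of orbits with a common stretch factor.
\end{mcor*}

\subsection*{Earlier work}

The fully irreducible case is due to Bestvina--Feighn--Handel~\cite{BFH97}.
Their convergence argument, written out by Levitt--Lustig~\cite{LL03}, combines bounded cancellation with Perron--Frobenius theory, as ours does.
Gaboriau--Jaeger--Levitt--Lustig~\cite{GJLL98} built a limit tree for the top stratum of a relative train track from a limit of pseudometrics on the universal cover.
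Lustig related invariant trees to eigenvectors for train tracks with Nielsen faces; see the account in~\cite[Section~10]{GaLu07}.

The only earlier proof of the Main Theorem that we know is in~\cite{Mut24b}.
It starts from irreducible train tracks and inducts on point stabilizers using Gaboriau--Levitt index theory.
It assembles the resulting trees with the blow-up theorem of~\cite{Mut24a}, locates the laminations by an analysis of iterated turns, and proves four convergence criteria.
None of these steps is needed here.
In exchange we use relative train tracks, which~\cite{Mut24b} avoids, but only in their original form~\cite{BH92}: we use neither improved train tracks nor any analysis of Nielsen paths.
The other inputs are bounded cancellation, the description of attracting laminations by tiles~\cite{BFH00}, and standard facts about $\mathbb R$-trees and nonnegative matrices.
We do not revisit the results of~\cite{Mut24b} on limit pretrees or centralizers.

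Several of our devices are borrowed.
Deep edges are a variant of the protected edges in~\cite[Section~4.2]{BFH00}, and their threshold comes from the critical constant of~\cite{BFH97}.
The functions that count them resemble Brooks' counting quasimorphisms~\cite{Bro81}.
We pass to the limit by Tate's telescoping argument for canonical heights (see~\cite{CS93}).
Our growth estimate is an induction over strata in the spirit of Levitt's computation of growth types~\cite[Appendix]{Lev09}.
Proposition~\ref{prop-classify} parallels the Frobenius--Victory description of the nonnegative eigenvectors of a reducible matrix (see~\cite{Sch86}).
Elements that approximate a generic leaf, as in Lemma~\ref{lem-test}, also appear in~\cite{DGGMU26}.
What is new, as far as we know, is the direct formula for the factors and the reduction of both halves of the theorem to Lemma~\ref{lem-converge}.

\subsection*{Proof outline}

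Lift a relative train track for~$[\phi]$ to a map $f\colon T\to T$ of the universal cover.
Each orbit~$\cL_r$ of attracting laminations belongs to an exponential stratum with eigenvalue~$\lambda_r$.
Let $\sigma_r(u,v)$ be the Perron--Frobenius length of the part of $[u,v]$ that lies deep inside leaf segments of~$\cL_r$.
When $\cL_r$ is dominating, its factor is
\[ d_r(u,v)=\lim_{n\to\infty}\lambda_r^{-n}\,\sigma_r(f^nu,f^nv). \]
It matters that only deep edges are counted, since a faster stratum higher up may produce many edges of this stratum that belong to no long leaf segment.

The function~$\sigma_r$ is additive along geodesics up to a bounded error.
Lemma~\ref{lem-converge} concerns any function with this property.
If the function is bounded on the leaf segments of all laminations with stretch factor at least~$\lambda$, then its exponential growth rate under~$f$ is less than~$\lambda$.

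Applied to $f^*\sigma_r-\lambda_r\sigma_r$, the lemma shows that the limit above exists; domination is what makes its hypothesis hold.
The bounded error vanishes in the limit, so any sum of the~$d_r$ defines a tree.
Applied to the difference between a competing factor and a suitable combination of the~$\sigma_r$, the lemma gives uniqueness.

\tableofcontents

\section{Preliminaries}\label{SecPrelims}

Fix an automorphism $\phi\colon F\to F$.
We assume $2\le\operatorname{rank}(F)<\infty$, since in smaller rank there are no attracting laminations and the Main Theorem describes a point.

\subsection{Trees and factors}

A \underline{tree} is an $\mathbb R$-tree, and an \underline{$F$-tree} is a tree with an isometric $F$-action.
An $F$-tree is \underline{minimal} if it has no proper invariant subtree.
It is \underline{very small} if its nontrivial arc stabilizers are maximal cyclic and its tripod stabilizers are trivial; this includes the case of trivial arc stabilizers.
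We use the following standard facts.
\begin{itemize}
\item A connected metric space is a tree if it satisfies the \underline{four-point condition}
\[ d(u_1,u_2)+d(u_3,u_4)\le\max\{d(u_1,u_3)+d(u_2,u_4),\ d(u_1,u_4)+d(u_2,u_3)\} \]
\cite[Lemma~2.4.13]{Chi01}. In particular, the completion of a tree is a tree.
\item An $F$-tree with a loxodromic element has a unique minimal invariant subtree, the union of the axes~\cite[Proposition~3.1]{CM87}. As $F$ is finitely generated, an $F$-tree without loxodromic elements has a fixed point.
\end{itemize}

A \underline{factored} $F$-tree $(Y,\Sigma_{j=1}^k\delta_j)$ is an $F$-tree whose metric is written as a sum of $F$-invariant pseudometrics, its \underline{factors}.
When $k=0$, it is a point.
Factors are automatically \emph{convex}: if $w\in[u,v]$, then $\delta_j(u,v)=\delta_j(u,w)+\delta_j(w,v)$, because the $k$ triangle inequalities add up to an equality.
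An element $x\in F$ is \underline{$\delta_j$-loxodromic} if it is loxodromic and its axis has positive $\delta_j$-diameter.
By convexity, this holds if and only if the $\langle x\rangle$-orbits are $\delta_j$-unbounded.
In that case $\lim_{m\to\infty}\frac1m\delta_j(y,x^my)$ is positive and independent of $y\in Y$.

A \underline{dilation} $g\colon(Y,\Sigma_{j=1}^k\delta_j)\to(Y',\Sigma_{j=1}^k\delta_j')$ is a bijection with $\delta_j'(gu,gv)=c_j\,\delta_j(u,v)$ for some \underline{ratios} $c_j>0$.
It is \underline{expanding} if every $c_j>1$.
Dilations are bilipschitz homeomorphisms.
A map~$g$ is \underline{$\phi$-equivariant} if $g(xu)=\phi(x)g(u)$ for all $x \in F$ and all points~$u$.

\begin{lem}\label{lem-rigid}
Let $(Y,\Sigma_{j=1}^k\delta_j)$ be a minimal factored $F$-tree with trivial arc stabilizers, and suppose each factor has a loxodromic element.
Then the identity is its only equivariant self-dilation.
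\end{lem}

\begin{proof}
Let $g$ be an equivariant self-dilation and $x$ a $\delta_j$-loxodromic element.
Computing $\lim\frac1m\delta_j(y,x^my)$ at~$y$ and at~$gy$ shows that the ratio~$c_j$ is~$1$.
So $g$ is an isometry commuting with~$F$.
If $g$ were loxodromic, its axis would be $F$-invariant, and $F$ would embed in the solvable group $\operatorname{Isom}(\mathbb R)$.
Hence $g$ has a nonempty fixed subtree.
This subtree is $F$-invariant, so it equals~$Y$.
\end{proof}

\subsection{Relative train tracks}

By~\cite[Theorem~5.12]{BH92}, the outer class~$[\phi]$ is represented by a relative train track map on a finite graph~$G$ without valence one vertices, with filtration $\emptyset=G_0\subset G_1\subset\dots\subset G$.
Let $T$ be the universal cover of~$G$, with edges of length~$1$ and distance $|u-v|$.
Let $T_r\subset T$ be the preimage of~$G_r$, and let $f\colon T\to T$ be the $\phi$-equivariant lift of the train track.
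The map~$f$ is surjective, preserves each~$T_r$, sends vertices to vertices, and sends each edge linearly onto a segment.
For a segment $\gamma=[u,v]$, write $f_\#(\gamma)\defeq[fu,fv]$.
The image set~$f(\gamma)$ may be larger.

An \underline{$r$-edge} is a closed edge of~$T_r$ that is not in~$T_{r-1}$.
The matrix~$M_r$ is indexed by the orbits of $r$-edges, and $M_r(E',E)$ is the number of translates of~$E'$ in~$f(E)$.
It is zero or irreducible; let $\lambda_r$ be its spectral radius.
We call $r$ \underline{exponential} if $\lambda_r>1$.

Fix an exponential~$r$.
By the Perron--Frobenius theorem, the left and right $\lambda_r$-eigenspaces of~$M_r$ are each spanned by a positive vector.
Choose a positive row vector~$L_r$ with $L_rM_r=\lambda_rL_r$ and all entries at most~$1$.
For a segment~$\gamma$, let $L_r(\gamma)$ be the sum of $L_r(E)$ over the $r$-edges $E\subset\gamma$.

An \underline{$r$-tile} is a segment $f_\#^n(E)$, where $E$ is an $r$-edge and $n\ge0$.
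Translates of $r$-tiles are $r$-tiles.
An \underline{$r$-segment} is a subsegment of an $r$-tile that begins and ends with $r$-edges.
Its \underline{pieces} are its $r$-edges and its maximal nondegenerate subsegments in~$T_{r-1}$; the latter are its \underline{lower pieces}.
We need only one property of relative train tracks, which follows from their definition and~\cite[Lemma~5.8]{BH92}.

\begin{prop}[splitting]\label{prop-split}
Let $r$ be exponential.
Every $r$-tile is an $r$-segment.
If an $r$-segment~$\tau$ has pieces $\tau_1,\dots,\tau_N$ and $n\ge0$, then $f_\#^n(\tau)$ is the concatenation, without cancellation, of $f_\#^n(\tau_1),\dots,f_\#^n(\tau_N)$. \qed
\end{prop}

Thus $f_\#$ sends $r$-segments to $r$-segments and multiplies their $L_r$-lengths by~$\lambda_r$.
Also, $f_\#^n(E)$ contains $M_r^n(E',E)$ translates of~$E'$.
A \underline{connecting path} for~$r$ is a lower piece of~$f(E)$ for an $r$-edge~$E$.
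There are finitely many orbits of connecting paths, and every lower piece of an $r$-segment is $f_\#^i(\beta)$ for some connecting path~$\beta$ and some $i\ge0$.

\subsection{Bounded cancellation and laminations}

\begin{lem}[bounded cancellation; {\cite{Coo87}, \cite[Lemma~3.1]{BFH97}}]\label{lem-bcl}
Let $Y$ be a minimal very small $F$-tree and $p\colon T\to Y$ an equivariant map that is linear on edges.
There is a constant~$C$ such that $p(w)$ is within~$C$ of $[p(u),p(v)]$ whenever $w\in[u,v]$. \qed
\end{lem}

The lemma applies to~$f$ after twisting the action on the target by~$\phi$.
Fix an integer $C\ge1$ that works for~$f$.
As $f$ is a quasi-isometry, it sends each line~$\ell$ to within a bounded distance of a line~$f_\#(\ell)$.
If $\ell$ is the axis of~$x$, then $f_\#(\ell)$ is the axis of~$\phi(x)$.

Let $\gamma$ be a segment or line containing an edge-path $[a,b]$.
Suppose a nondegenerate segment~$I$ remains when the first and last~$C$ edges are removed from $[fa,fb]$.
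If $z\in\gamma$ lies beyond~$a$, then $a\in[z,b]$, so the projection of~$fz$ to $[fa,fb]$ is within~$C$ of~$fa$.
The same holds at~$b$.
Therefore
\begin{equation}\label{eq-bcl}
I\subset f_\#(\gamma),\quad\text{and the interior of $I$ is disjoint from } f(\gamma\setminus[a,b]).
\end{equation}

A sequence of lines in~$T$ \underline{converges} to a line~$\ell$ if every segment of~$\ell$ has a translate in all but finitely many terms.
A \underline{lamination} is a nonempty closed $F$-invariant set of lines, called its \underline{leaves}.
A sequence \underline{weakly limits} to a lamination if each leaf is the limit of some subsequence.
Attracting laminations are defined intrinsically in~\cite[Definition~3.1.5]{BFH00}, and we use them only through the following description.
For exponential~$r$, let $\cL_r$ be the set of lines all of whose segments lie in $r$-tiles.

\begin{prop}[{\cite[Section~3.1]{BFH00}}]\label{prop-lams}
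There are finitely many attracting laminations for~$[\phi]$, and each is the closure of the $F$-orbit of one leaf.
Their $[\phi]$-orbits correspond bijectively to the exponential indices~$r$, and the union of the orbit corresponding to~$r$ is~$\cL_r$.
Every $r$-tile lies in a leaf of~$\cL_r$. \qed
\end{prop}

\noindent See Lemmas~3.1.9--3.1.13 there, or~\cite[Part~I, Section~1.6.1]{HM20}.
If $M_r$ has period~$p$, then the stratum divides into $p$ aperiodic strata for~$\phi^p$, and their laminations make up the orbit.
We identify the orbit with~$\cL_r$.
The \underline{stretch factor} of each of its laminations is~$\lambda_r$; this does not depend on the train track (see~\cite[Section~3.3]{BFH00} and~\cite[Appendix]{Lev09}).

\begin{rmk}
In~\cite{Mut24b}, the stretch factor is read from an irreducible train track on a free splitting of an invariant subgroup system.
This gives the same number.
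A segment of a generic leaf that is long for one of the two Perron--Frobenius lengths contains a large tile of that train track, so it has definite length for the other by bounded cancellation.
Hence the two lengths are comparable along the leaf and grow at the same exponential rate.
\end{rmk}

Call $r$ \underline{dominating} if the laminations in its orbit are dominating.
Say a nontrivial $x\in F$ is \underline{attracted} to~$\cL_r$ if the axes of $\phi^n(x)$, $n\ge0$, weakly limit to~$\cL_r$.
Proposition~\ref{prop-lams} gives three translations.
\begin{enumerate}
\item[(L1)] $\cL_r\subset\cL_s$ if and only if every $r$-tile lies in an $s$-tile. This forces $r\le s$.
\item[(L2)] $r$ is dominating if and only if $\lambda_s<\lambda_r$ whenever $\cL_r\subset\cL_s$ and $s\ne r$.
\item[(L3)] $x$ is attracted to~$\cL_r$ if and only if each $r$-tile has a translate in the axis of~$\phi^n(x)$ for infinitely many $n\ge0$.
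\end{enumerate}
For (L2), note that a lamination with a dense leaf lies in~$\cL_s$ only if it lies in one member of that orbit, and that members of one finite orbit cannot be properly nested.

\section{Limit pseudometrics}\label{SecLimits}

In this section, we construct the pseudometric~$d_r$ on~$T$ for a dominating~$r$ and determine its loxodromic elements.

\subsection{Almost additive functions}

A symmetric $F$-invariant function $q\colon T\times T\to\mathbb R$ is \underline{almost additive} if there is a constant~$K$ such that:
\begin{enumerate}
\item $|q(u,v)|\le K$ whenever $u$ and $v$ lie in a common edge; and
\item $|q(u,v)-q(u,w)-q(w,v)|\le K$ whenever $w\in[u,v]$.
\end{enumerate}
We write $q(\gamma)\defeq q(u,v)$ for $\gamma=[u,v]$, and $f^*q(u,v)\defeq q(fu,fv)$.
Almost additive functions form a vector space, and each is bounded on segments of bounded length.

If $q$ is almost additive, then so is~$f^*q$.
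Indeed, let $w\in[u,v]$ and let $z$ be the median of $fu,fw,fv$.
Then $q(fu,fw)+q(fw,fv)-q(fu,fv)$ is within~$3K$ of $2q(z,fw)$, and $|z-fw|\le C$.

Both existence and uniqueness rest on the next estimate.

\begin{lem}[convergence criterion]\label{lem-converge}
Let $\lambda>1$ and let $q$ be almost additive.
Suppose $q$ is bounded on the set of $s$-segments for every~$s$ with $\lambda_s\ge\lambda$.
Then there are constants $\nu \in (1,\lambda)$ and~$B$ such that
\[ |q(f^nu,f^nv)|\le B\,\nu^n\,(1+|u-v|)\qquad\text{for all } u,v\in T \text{ and } n\ge0. \]
\end{lem}

\noindent The proof uses only Proposition~\ref{prop-split} and is given in Section~\ref{SecConverge}.

\subsection{Deep edges}

Fix an exponential~$r$ and set $\kappa_r\defeq C/(\lambda_r-1)$.
An $r$-edge~$E$ is \underline{$r$-deep} in a segment or line~$\gamma$ if $\gamma$ contains an $r$-segment $\alpha E\alpha'$ with $L_r(\alpha)\ge\kappa_r$ and $L_r(\alpha')\ge\kappa_r$.
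Define
\[ \sigma_r(u,v)\defeq\sum\{\,L_r(E) : E\text{ is $r$-deep in }[u,v]\,\}. \]
This function is nonnegative, symmetric, $F$-invariant, and monotone under inclusion of segments.
In any segment, the $r$-edges at $L_r$-distance less than~$\kappa_r$ from a given end have total $L_r$-length at most $\kappa_r+1$.
So
\begin{equation}\label{eq-leaf}
L_r(\tau)-2\kappa_r-2\le\sigma_r(\tau)\le L_r(\tau)\qquad\text{for every $r$-segment }\tau.
\end{equation}

Now cut a segment at a point~$w$.
An $r$-deep edge stays $r$-deep in its half unless it contains~$w$ or is at $L_r$-distance less than~$\kappa_r$ from~$w$, since otherwise we can truncate $\alpha E\alpha'$ at the last $r$-edge before~$w$.
Hence $\sigma_r$ is almost additive, with constant $2\kappa_r+3$.

\begin{lem}\label{lem-deep}
Let $r$ be exponential.
\begin{enumerate}
\item\label{deep-mono} $f^*\sigma_r\ge\lambda_r\sigma_r$.
\item\label{deep-attract} A nontrivial $x\in F$ is attracted to~$\cL_r$ if and only if the axis of~$\phi^n(x)$ has an $r$-deep edge for some $n\ge0$.
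\item\label{deep-nest} If some $s$-segment has an $r$-deep edge, then $\cL_r\subset\cL_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E$ be $r$-deep in a segment or line~$\gamma$, as witnessed by $\tau=\alpha E\alpha'$.
By splitting, $f_\#(\tau)=f_\#(\alpha)f(E)f_\#(\alpha')$, and both outer terms have $L_r$-length at least $\lambda_r\kappa_r=\kappa_r+C$.
Remove the first and last~$C$ edges of~$f_\#(\tau)$.
The remaining segment~$I$ contains~$f(E)$, with $L_r$-length at least~$\kappa_r$ on each side.
By~\eqref{eq-bcl}, $I\subset f_\#(\gamma)$.
So every $r$-edge of~$f(E)$ is $r$-deep in~$f_\#(\gamma)$.

Let $E'$ be another $r$-edge of~$\gamma$.
Then $f(E')$ shares no edge with~$f(E)$: use splitting if $E'\subset\tau$, and~\eqref{eq-bcl} otherwise.
Summing $L_r(f(E))=\lambda_rL_r(E)$ over the $r$-deep edges proves~(\ref{deep-mono}).

By induction, $f_\#^n(\gamma)$ contains the tile~$f_\#^n(E)$ for all $n\ge0$, and all $r$-edges of this tile are $r$-deep in~$f_\#^n(\gamma)$.
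As $M_r$ is irreducible, any $r$-edge~$E'$ has a translate in~$f_\#^i(E)$ for infinitely many~$i$.
For those~$i$ and any $m \ge 0$, the tile~$f_\#^m(E')$ has a translate in~$f_\#^{i+m}(E)$.
Thus each $r$-tile has a translate in~$f_\#^n(\gamma)$ for infinitely many~$n$.

Taking $\gamma$ to be an $s$-segment proves~(\ref{deep-nest}), by~(L1).
Taking $\gamma$ to be an axis proves the ``if'' part of~(\ref{deep-attract}), by~(L3).
The converse holds because large $r$-tiles have $r$-deep edges, by~\eqref{eq-leaf}.
\end{proof}

Part~(\ref{deep-nest}) and~(L2) give the form in which we use domination:
\begin{equation}\label{eq-dom}
\text{if $r$ is dominating, $s\ne r$, and $\lambda_s\ge\lambda_r$, then $\sigma_r$ vanishes on all $s$-segments.}
\end{equation}

\subsection{Constructing limit pseudometrics}

\begin{prop}\label{prop-limit}
For dominating~$r$, the limit
\[ d_r(u,v)\defeq\lim_{n\to\infty}\lambda_r^{-n}\sigma_r(f^nu,f^nv) \]
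exists and is finite for all $u,v\in T$.
It is $F$-invariant, $d_r\ge\sigma_r$, and $f^*d_r=\lambda_rd_r$.
Any finite sum of the~$d_r$ is a continuous pseudometric on~$T$ satisfying the four-point condition.
\end{prop}

\begin{proof}
The function $q\defeq f^*\sigma_r-\lambda_r\sigma_r$ is almost additive.
It is bounded on $r$-segments by~\eqref{eq-leaf}.
For $s\ne r$ with $\lambda_s\ge\lambda_r$, it vanishes on $s$-segments by~\eqref{eq-dom}, since $f_\#$ preserves the set of $s$-segments.
So Lemma~\ref{lem-converge} applies with $\lambda=\lambda_r$.
Consecutive terms of the sequence defining $d_r(u,v)$ differ by $\lambda_r^{-n-1}q(f^nu,f^nv)$, which is at most $B(\nu/\lambda_r)^n(1+|u-v|)$ in absolute value.
Hence the limit exists, and there is a uniform bound~$B'$ for $d_r$ on pairs of points in a common edge.
Invariance and $f^*d_r=\lambda_rd_r$ are immediate, and $d_r\ge\sigma_r$ follows from Lemma~\ref{lem-deep}(\ref{deep-mono}).

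Let $d=\sum_{r\in R}d_r$ and $D_n\defeq\sum_{r\in R}\lambda_r^{-n}\sigma_r$.
The function~$D_n$ is nonnegative and almost additive, with a constant $\epsilon_n\to0$.
The convex hull of four points of~$T$ consists of four legs and a bridge, all possibly degenerate.
Any two of the points are joined by a concatenation of at most three of these five segments.
Assign each of the five its $D_n$-value as a length.
This defines a pseudometric on the four points that satisfies the four-point condition and differs from~$D_n$ by at most~$2\epsilon_n$.
Apply this to $f^nu_1,\dots,f^nu_4$ and let $n\to\infty$.
We find that $d$ is a pseudometric satisfying the four-point condition.

Finally, fix $u$ and~$n$.
If $v$ is close enough to~$u$, then $f^nu$ and~$f^nv$ lie in a common edge, so $d_r(u,v)=\lambda_r^{-n}d_r(f^nu,f^nv)\le\lambda_r^{-n}B'$.
This proves continuity.
\end{proof}

\subsection{Characterizing loxodromics}

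\begin{prop}\label{prop-lox}
Let $r$ be dominating and $x\in F$ nontrivial.
If $x$ is attracted to~$\cL_r$, then the $\langle x\rangle$-orbits in~$T$ are $d_r$-unbounded.
Otherwise they are $d_r$-bounded, and
\begin{equation}\label{eq-elliptic}
d_r(u,v)\le d_r(u,xu)+d_r(v,xv)\qquad\text{for all }u,v\in T.
\end{equation}
\end{prop}

\begin{proof}
Suppose $x$ is attracted to~$\cL_r$.
By Lemma~\ref{lem-deep}(\ref{deep-attract}), the axis of some $y=\phi^n(x)$ has an $r$-deep edge, and hence one in every period.
Let $u\in T$ and $w\defeq f^nu$.
The segment $[w,y^mw]$ contains $m$ periods of that axis, so
\[ \lambda_r^nd_r(u,x^mu)=d_r(w,y^mw)\ge\sigma_r(w,y^mw)\to\infty\quad\text{as }m\to\infty. \]

Suppose $x$ is not attracted to~$\cL_r$.
Let $n\ge0$ and $y\defeq\phi^n(x)$; then $\sigma_r$ vanishes on all segments of the axis of~$y$.
For any $a\in T$, the segment $[a,ya]$ contains the geodesic from~$a$ to this axis.
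So any segment $[a,b]$ is a concatenation of three possibly degenerate segments, lying in $[a,ya]$, in the axis, and in $[b,yb]$ respectively.
Thus
\[ \sigma_r(a,b)\le\sigma_r(a,ya)+\sigma_r(b,yb)+2(2\kappa_r+3). \]
Set $a=f^nu$ and $b=f^nv$, divide by~$\lambda_r^n$, and let $n\to\infty$ to get~\eqref{eq-elliptic}.
With $v=x^mu$, it reads $d_r(u,x^mu)\le2d_r(u,xu)$.
\end{proof}

The next lemma supplies elements that tell the laminations apart.

\begin{lem}\label{lem-test}
For each exponential~$s$, there is a nontrivial $x_s\in F$ that is attracted to~$\cL_s$ and has the following property: if $r$ is dominating and $x_s$ is attracted to~$\cL_r$, then $\cL_r\subset\cL_s$.
\end{lem}

\begin{proof}
There are $s$-tiles with arbitrarily many $s$-edges, but only finitely many orbits of oriented edges.
So there is an $s$-segment~$\tau$ with $L_s(\tau)>2\kappa_s+2$ whose last edge is a translate~$x_sE$ of its first edge~$E$, both oriented along~$\tau$.
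Then $\tau$ lies in the axis of~$x_s$ and has an $s$-deep edge by~\eqref{eq-leaf}.
Hence $x_s$ is attracted to~$\cL_s$.

Let $u$ be the initial vertex of~$\tau$.
By splitting, $f_\#^n([u,x_su])$ lies in the $s$-segment~$f_\#^n(\tau)$.
If $x_s$ is attracted to a dominating~$\cL_r$, then $d_r(u,x_su)>0$ by Proposition~\ref{prop-lox}.
So some~$f_\#^n(\tau)$ has an $r$-deep edge, and $\cL_r\subset\cL_s$ by Lemma~\ref{lem-deep}(\ref{deep-nest}).
\end{proof}

\section{Main constructions}\label{SecMain}

Fix the orbits $\mathcal A_j=\cL_{r_j}$ $(1\le j\le k)$ of the Main Theorem.
The theorem is trivial for $k=0$, so assume $k\ge1$.

\subsection{Dominating trees}\label{SubsecDom}

Set $d\defeq\sum_{j=1}^kd_{r_j}$.
Let $X$ be the metric space obtained from $(T,d)$ by identifying points at distance zero, and let $\pi\colon T\to X$ be the quotient map.
By Proposition~\ref{prop-limit}, $\pi$ is continuous and $X$ satisfies the four-point condition.
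So $X$ is connected and hence an $F$-tree.
Each $d_{r_j}$ descends to a factor~$\delta_j$ on~$X$.

By Proposition~\ref{prop-lox}, a nontrivial element is $\delta_j$-loxodromic if and only if it is attracted to~$\mathcal A_j$.
Such elements exist for each~$j$, by Lemma~\ref{lem-test}.
In particular, $X$ has a unique minimal subtree~$Y$.

Suppose a nontrivial $x\in F$ fixes $\pi(u)$ and~$\pi(v)$.
Then its orbits are bounded, so~\eqref{eq-elliptic} holds for every~$r_j$ and gives $d(u,v)=0$.
Thus arc stabilizers are trivial.

Since $f$ is surjective and $f^*d_{r_j}=\lambda_{r_j}d_{r_j}$, the rule $h(\pi(u))\defeq\pi(fu)$ defines a $\phi$-equivariant dilation of~$X$ with ratios $\lambda_{r_j}>1$.
It preserves the unique minimal subtree~$Y$.
If $h'$ is another $\phi$-equivariant dilation of~$Y$, then $h^{-1}h'$ is equivariant, so $h'=h|_Y$ by Lemma~\ref{lem-rigid}.
We have proved:

\begin{thm}\label{thm-exist}
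The factored $F$-tree $(Y,\Sigma_{j=1}^k\delta_j)$ has properties~(\ref{cond-min})--(\ref{cond-lox}) of the Main Theorem. \qed
\end{thm}

\begin{rmk}
If no~$\mathcal A_i$ contains another, as happens for topmost laminations, then $x_{r_j}$ is loxodromic for~$\delta_j$ and for no other factor.
This is the mutual singularity noted in~\cite{Mut24b}.
\end{rmk}

\subsection{Classifying factors}

\begin{prop}\label{prop-classify}
Let $e$ be an almost additive pseudometric on~$T$ with $f^*e=\lambda e$ for some $\lambda>1$.
Then $e=\sum_rc_rd_r$ for some $c_r\ge0$, where $r$ ranges over the dominating indices with $\lambda_r=\lambda$.
\end{prop}

\begin{proof}
Let $K$ be an almost additivity constant for~$e$.

\smallskip
\noindent\underline{Step 1:} \emph{computing $e$ on leaf segments.}
Fix $s$ with $\lambda_s\ge\lambda$, and let $\tau$ be an $s$-segment with pieces $\tau_1,\dots,\tau_N$.
By splitting,
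\[ \lambda^n\Big|e(\tau)-\sum_ie(\tau_i)\Big|=\Big|e(f_\#^n\tau)-\sum_ie(f_\#^n\tau_i)\Big|\le NK\qquad\text{for all }n\ge0. \]
So $e(\tau)=\sum_ie(\tau_i)$.
Define nonnegative row vectors $a,b$ indexed by the orbits of $s$-edges: $a(E)\defeq e(E)$, and $b(E)$ is the sum of $e$ over the lower pieces of~$f(E)$.
Taking $\tau=f(E)$ gives
\[ \lambda a=aM_s+b. \]
Multiply by a positive column vector~$z$ with $M_sz=\lambda_sz$ to get $(\lambda-\lambda_s)\,az=bz$.
The left side is at most~$0$ and the right side is at least~$0$.
Hence $b=0$, and either $a=0$ or $\lambda_s=\lambda$.
In both cases $a=c_sL_s$ for some $c_s\ge0$, and $c_s=0$ unless $\lambda_s=\lambda$.

As $b=0$, the function~$e$ vanishes on the connecting paths for~$s$ and on their $f_\#$-iterates.
So it vanishes on all lower pieces of $s$-segments, and
\begin{equation}\label{eq-eigen}
e(\tau)=c_sL_s(\tau)\qquad\text{for every $s$-segment }\tau.
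\end{equation}

\smallskip
\noindent\underline{Step 2:} \emph{if $c_r>0$, then $r$ is dominating.}
Here $\lambda_r=\lambda$.
If $r$ is not dominating, then $\cL_r\subset\cL_s$ for some $s>r$ with $\lambda_s\ge\lambda$.
Every $r$-tile~$\tau$ then lies in an $s$-tile and in~$T_{s-1}$, hence in a lower piece~$\beta$ of an $s$-tile.
Since $e(\beta)=0$ and $e\ge0$, almost additivity gives $e(\tau)\le2K$.
But $e=c_rL_r$ is unbounded on $r$-tiles, a contradiction.

\smallskip
\noindent\underline{Step 3:} \emph{convergence.}
Let $q\defeq e-\sum_rc_r\sigma_r$, summing over the $r$ with $c_r>0$.
For every $s$ with $\lambda_s\ge\lambda$, the almost additive function~$q$ is bounded on $s$-segments by \eqref{eq-leaf}, \eqref{eq-dom}, and~\eqref{eq-eigen}.
By Lemma~\ref{lem-converge},
\[ e(u,v)-\sum_rc_rd_r(u,v)=\lim_{n\to\infty}\lambda^{-n}q(f^nu,f^nv)=0.\qedhere \]
\end{proof}

We now bring an arbitrary competing tree into this setting.

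\begin{lem}\label{lem-semiconj}
Let $(Y',\Sigma_{j=1}^k\delta_j')$ be a minimal very small factored $F$-tree with a $\phi$-equivariant dilation~$h'$ whose ratios are $\mu_j>1$.
There is a continuous equivariant map $\pi'\colon T\to\overline{Y'}$ to the metric completion such that each $e_j(u,v)\defeq\delta_j'(\pi'u,\pi'v)$ is almost additive and satisfies $f^*e_j=\mu_je_j$.
\end{lem}

\begin{proof}
The action, the factors, and~$h'$ all extend to~$\overline{Y'}$ by uniform continuity.
Choose an equivariant map $p\colon T\to Y'$ that is linear on edges, and set $p_n\defeq(h')^{-n}\circ p\circ f^n$.
Each~$p_n$ is continuous and equivariant.
By cocompactness, $p_1$ and~$p_0$ are at some finite uniform distance~$A$.
The map $(h')^{-1}$ is $\mu^{-1}$-Lipschitz for $\mu\defeq\min_j\mu_j$, so $p_{n+1}$ and~$p_n$ are at uniform distance at most~$\mu^{-n}A$.
Hence the maps~$p_n$ converge uniformly to a continuous equivariant map~$\pi'$ at bounded distance from~$p$.
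From $p_n\circ f=h'\circ p_{n+1}$ we get $\pi'\circ f=h'\circ\pi'$, and so $f^*e_j=\mu_je_j$.

The function $\delta_j'(pu,pv)$ is almost additive, by Lemma~\ref{lem-bcl} and the convexity of~$\delta_j'$.
It differs from $e_j(u,v)$ by a bounded amount, so $e_j$ is almost additive too.
\end{proof}

\subsection{Universality}

\begin{thm}\label{thm-unique}
If a factored $F$-tree $(Y',\Sigma_{j=1}^k\delta_j')$ has properties~(\ref{cond-min})--(\ref{cond-lox}) of the Main Theorem, then there is exactly one equivariant dilation $(Y,\Sigma_{j=1}^k\delta_j)\to(Y',\Sigma_{j=1}^k\delta_j')$.
\end{thm}

\begin{proof}
Take $\pi'$, $e_j$, and~$\mu_j$ from Lemma~\ref{lem-semiconj}.
Fix~$j$ and write $t\defeq r_j$.
By Proposition~\ref{prop-classify}, $e_j=\sum_{r\in R}c_rd_r$, where every $c_r>0$ and $R$ is a set of dominating indices with $\lambda_r=\mu_j$.
An element is $\delta_j'$-loxodromic exactly when its orbits in~$T$ are $e_j$-unbounded.
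So property~(\ref{cond-lox}) and Proposition~\ref{prop-lox} show that a nontrivial element is attracted to~$\cL_t$ if and only if it is attracted to~$\cL_r$ for some $r\in R$.

Apply this to the elements of Lemma~\ref{lem-test}.
The element~$x_t$ gives an index $r_0\in R$ with $\cL_{r_0}\subset\cL_t$.
For each $r\in R$, the element~$x_r$ gives $\cL_t\subset\cL_r$.
Thus $\cL_{r_0}\subset\cL_t\subset\cL_r$.
Since $r_0$ is dominating and $\lambda_r=\lambda_{r_0}$, we must have $r=r_0$, and then $t=r_0$.
So $R=\{t\}$, and $e_j$ is a positive multiple of~$d_{r_j}$.

As this holds for every~$j$, the rule $\pi(u)\mapsto\pi'(u)$ is a well-defined equivariant dilation from~$X$ onto~$\pi'(T)$.
The set $\pi'(T)$ is connected and invariant, so it is a subtree of~$\overline{Y'}$ whose minimal subtree is~$Y'$.
Hence the dilation restricts to a dilation $Y\to Y'$.
It is unique by Lemma~\ref{lem-rigid}.
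\end{proof}

\section{Convergence criterion}\label{SecConverge}

It remains to prove Lemma~\ref{lem-converge}.
Fix $\lambda$ and~$q$ as in the lemma, and let $K$ be an almost additivity constant for~$q$.
Choose $\nu\in(1,\lambda)$ larger than every~$\lambda_s$ that is less than~$\lambda$.

For a bounded subtree $S\subset T$, define
\[ \|S\|\defeq K+\sup\{\,|q(u,v)| : u,v\in S\,\}. \]
If subtrees $S$ and~$S'$ meet, then any segment from~$S$ to~$S'$ contains a point of $S\cap S'$.
Therefore
\begin{equation}\label{eq-subadd}
\|S\cup S'\|\le\|S\|+\|S'\|\qquad\text{whenever }S\cap S'\ne\emptyset.
\end{equation}
We claim that
\[ \|f^n(E)\|=O(\nu^n)\qquad\text{for every edge }E, \]
where $f^n(E)$ is the image set, not the tightened path.
The left side depends only on $n$ and the orbit of~$E$, so the bound will be uniform in~$E$.
A segment $[u,v]$ is covered by a chain of at most $|u-v|+2$ edges, so the claim and~\eqref{eq-subadd} imply the lemma.

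We prove the claim for $s$-edges by induction on~$s$.
Assume it for the edges of~$T_{s-1}$.
By~\eqref{eq-subadd}, $\|f^n(\beta)\|=O(\nu^n)$ for each fixed edge-path $\beta\subset T_{s-1}$.

\smallskip
\noindent\underline{Case 1:} $\lambda_s<\lambda$.
Let $a_n$ be the row vector with entries $\|f^n(E)\|$, indexed by the orbits of $s$-edges.
The set $f^{n+1}(E)$ is the union of the chain of subtrees~$f^n(E')$, where $E'$ runs through the edges of~$f(E)$.
So~\eqref{eq-subadd} gives, entry by entry,
\[ a_{n+1}\le a_nM_s+O(\nu^n). \]
Pick $\rho$ with $\lambda_s<\rho<\nu$.
The entries of~$M_s^n$ are $O(\rho^n)$, so the entries of~$a_n$ are
\[ O\Big(\rho^n+\sum_{i<n}\nu^i\rho^{n-1-i}\Big)=O(\nu^n). \]

\smallskip
\noindent\underline{Case 2:} $\lambda_s\ge\lambda$.
Let $E$ be an $s$-edge.
By splitting and induction on~$n$, the path $f^n|_E$ crosses the $s$-edges of the tile~$f_\#^n(E)$ in order, once each.
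Between two consecutive such edges, it either passes directly from one to the next or traces $f^i|_\beta$, where $\beta$ is a connecting path for~$s$ and $0\le i<n$.
These intermediate portions stay in~$T_{s-1}$, so they are separated from one another by $s$-edges of the tile.

Now let $\gamma$ be a segment in~$f^n(E)$.
Remove any partial $s$-edges at its ends.
In what remains, the part from the first $s$-edge to the last, if there are any, is an $s$-segment.
Each of the at most two other parts lies in a single set~$f^i(\beta)$.
So $\gamma$ is a concatenation of at most five segments: two that lie in edges, one $s$-segment, and two that lie in sets~$f^i(\beta)$.
By hypothesis $q$ is bounded on $s$-segments, and there are finitely many orbits of connecting paths.
As $\nu>1$,
\[ \|f^n(E)\|\le O(1)+2\max_{\beta,\ i<n}\|f^i(\beta)\|=O(\nu^n). \]
This completes the induction, and with it the proofs of Lemma~\ref{lem-converge} and the Main Theorem. \qed

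\section{Expanding trees}\label{SecExpanding}

Property~(\ref{cond-lox}) entered the proof of Theorem~\ref{thm-unique} only to decide which~$d_r$ occur in a factor.
Without it, we obtain the Main Corollary.

\begin{thm}\label{thm-expanding}
A minimal very small $F$-tree $(Y',\delta')$ has a $\phi$-equivariant expanding homothety if and only if it is equivariantly isometric to a dominating tree for a set of orbits with a common stretch factor.
\end{thm}

\begin{proof}
When the stretch factors agree, the dilation of Section~\ref{SubsecDom} is a homothety, however the factors are scaled.
By Theorem~\ref{thm-unique}, this proves the ``if'' part.

Conversely, suppose $Y'$ has a $\phi$-equivariant homothety with ratio $\lambda>1$.
A point is the dominating tree for the empty set, so we may assume $Y'$ has a loxodromic element.
Apply Lemma~\ref{lem-semiconj} with the single factor~$\delta'$, and then Proposition~\ref{prop-classify}.
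We get
\[ \delta'(\pi'u,\pi'v)=\sum_{j=1}^kc_j\,d_{r_j}(u,v) \]
for some $k\ge1$, constants $c_j>0$, and distinct dominating indices~$r_j$ with $\lambda_{r_j}=\lambda$.
Construct $X$ and~$Y$ from these indices as in Section~\ref{SubsecDom}.
Then $\pi(u)\mapsto\pi'(u)$ is an equivariant isometry from $(X,\Sigma_{j=1}^kc_j\delta_j)$ onto~$\pi'(T)$.
It restricts to an isometry from the dominating tree $(Y,\Sigma_{j=1}^kc_j\delta_j)$ onto~$(Y',\delta')$.
\end{proof}

\end{document}
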